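\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{example}[theorem]{Example}}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}
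\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\lspan}{\operatorname{span}}

\begin{document}

\begin{center}
{\LARGE\bf Thin group factors with no Cartan subalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
An abelian subalgebra $A$ of a II$_1$ factor $M$ is an $s$-MASA when $L^2(M)$ is cyclic as an $A$-bimodule. Krogager and Vaes built the first II$_1$ factors that have an $s$-MASA and no Cartan subalgebra. We prove that the group von Neumann algebra of $\SO_3(\Q)$ is such a factor, with an $s$-MASA coming from the Hecke operators. Our proof of the absence of Cartan subalgebras also covers $\PGL_2(\Q)$. We then show that a II$_1$ factor has an $s$-MASA if and only if it has a norming MASA, and that the refinement condition in Popa's local criterion can be dropped. This gives a nonamenable group whose von Neumann algebra is strongly solid and has an $s$-MASA.
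\end{abstract}

\section{Introduction}

The position of a maximal abelian subalgebra (MASA) $A$ in a II$_1$ factor $M$ is measured by the $A$-bimodule $L^2(M)$. One calls $A$ an \emph{$s$-MASA} if this bimodule has a cyclic vector. The basic examples are the \emph{Cartan subalgebras}, which are the MASAs whose normalizer generates $M$ (see \cite{FM75}). Free entropy shows that the free group factors have no Cartan subalgebra \cite{Vo96} and no $s$-MASA either \cite{Ge97,Dy97}.

In \cite{Po16}, Popa characterized the existence of an $s$-MASA by a local approximation property, called \emph{$s$-thinness}, and asked whether an $s$-thin factor can fail to have a Cartan subalgebra. Krogager and Vaes \cite{KV16} showed that it can. They first produce a suitable bimodule, out of random Cayley graphs, and then build a strongly solid factor around it with the functor of \cite{Sh97}.

Two questions remain after their work. Does the phenomenon occur among the classical II$_1$ factors, where one is not free to prescribe the bimodule? And how does one recognize that a given factor is $s$-thin? Our first result answers the first question.

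\begin{letterthm}\label{thm.A}
Let $D$ be a quaternion algebra over $\Q$ and put $\Gamma = D^\times/\Q^\times$.
\begin{enumerate}
\item The II$_1$ factor $L(\Gamma)$ has no Cartan subalgebra.
\item If $D$ is definite, the Hecke operators generate an $s$-MASA in an amplification of $L(\Gamma)$. In particular, $L(\Gamma)$ has an $s$-MASA.
\end{enumerate}
\end{letterthm}

The first statement applies to $\PGL_2(\Q)$. For Hamilton's quaternions, we have $\Gamma = \SO_3(\Q)$ and the second statement is completely explicit. For odd $n$, define
$$h_n = \frac{1}{24} \sum_\gamma u_\gamma \; ,$$
where $\gamma$ runs over the rational rotation matrices whose entries have least common denominator $n$. Then $h_1$ is a projection, and the elements $h_p$ with $p$ an odd prime generate an $s$-MASA of $h_1 L(\SO_3(\Q)) h_1$.

A single Hecke operator is a radial element on a tree, and the radial MASA of a free group factor has infinite multiplicity \cite{Ra91}. It is the use of all primes together that brings the multiplicity down to one. The bimodule splits into pieces indexed by automorphic representations. The theory of newforms shows that each piece is cyclic, and its spectral measure is an infinite product over the primes. For two different cusp forms, the factors at $p$ differ by a quantity of order $p^{-1/2}$. The pieces are then disjoint because $\sum_p 1/p$ diverges.

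For lattices in a product of finitely many rank one groups, absence of Cartan subalgebras is known from \cite{OP08,PV12,BIP18}. These proofs use that a sequence going to infinity in the lattice goes to infinity in one of the factors. In our group $\Gamma$, a sequence can go to infinity while staying bounded at every fixed place. We treat such sequences by confronting the weak compactness of \cite{OP07} with the expansion of congruence quotients.

We next turn to the second question. Popa's criterion asks that \emph{every} partition of the identity can be refined to one over which a given finite set is almost contained in a cyclic bimodule. The given partition need not be related in any way to the structure of $M$, which makes the criterion hard to verify. We prove that this partition can be ignored. We also relate $s$-thinness to a notion from operator space theory. Following \cite{PSS00}, a subalgebra $A \subset M$ is \emph{norming} if $\|X\| = \sup \|RXC\|$ for all $n$ and all $X \in M_n(M)$, where $R$ and $C$ run over the rows and columns of norm at most one with entries in $A$.

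\begin{letterthm}\label{thm.B}
For a separable II$_1$ factor $M$, the following are equivalent.
\begin{enumerate}
\item $M$ has an $s$-MASA.
\item For every finite $F \subset M$ and $\eps > 0$, there are abelian von Neumann subalgebras $A,B \subset M$ and a vector $\xi \in L^2(M)$ such that every $x \in F$ lies at distance less than $\eps$ from $\lspan A \xi B$.
\item $M$ has a norming MASA.
\end{enumerate}
\end{letterthm}

For group factors, condition 2 follows from a simple property of the abelian subgroups (Proposition \ref{prop.group}), which holds for instance for Thompson's groups. This property is compatible with \emph{strong solidity}, the requirement that every diffuse amenable subalgebra has an amenable normalizing algebra. So the main theorem of \cite{KV16} can be realized in its full strength by a group.

\begin{letterthm}\label{thm.C}
There is a countable nonamenable icc group $\Gamma$, which is an increasing union of virtually free groups, such that $L(\Gamma)$ is strongly solid and has an $s$-MASA.
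\end{letterthm}

Theorem \ref{thm.A} is proved in Sections \ref{sec.hecke} and \ref{sec.cartan}. Sections \ref{sec.norming} and \ref{sec.trees} can be read independently of these. We do not decide whether $L(\SO_3(\Q))$ is itself strongly solid. Nor do we prove that $L(\PGL_2(\Q))$ has an $s$-MASA, where one would have to deal with the continuous spectrum.

\section{Preliminaries}\label{sec.prelim}

All II$_1$ factors $(M,\tau)$ are separable, except for ultrapowers, and $J$ is the canonical involution on $L^2(M)$. A \emph{partition} is a finite family of projections with sum $1$. If $A \subset M$ is abelian and $L^2(M)$ is a cyclic $A$-bimodule, then $A \vee JAJ$ is maximal abelian in $B(L^2(M))$ and $A$ is automatically a MASA.

\begin{theorem}[{\cite{Po16}}]\label{thm.popa}
A II$_1$ factor $M$ has an $s$-MASA if and only if for every partition $P$, finite set $F \subset M$ and $\eps > 0$, there are a partition $Q$ refining $P$ and $\xi \in L^2(M)$ such that every $x \in F$ lies within $\eps$ of $\lspan\{q \xi q' \mid q,q' \in Q\}$. Having an $s$-MASA is preserved under amplifications.
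\end{theorem}

We now fix the notation for Sections \ref{sec.hecke} and \ref{sec.cartan}. Let $D$ be a quaternion algebra over $\Q$, let $R$ be the finite set of primes at which $D$ ramifies and put $\Gamma = D^\times/\Q^\times$. This is a Zariski dense subgroup of $\PGL_2(\C)$. So $\Gamma$ is icc and the centralizer of every nontrivial element is solvable.

For every place $v$ of $\Q$, write $G_v = (D \ot \Q_v)^\times/\Q_v^\times$. Then $\Gamma$ is dense in $G_v$. Fix a maximal order of $D$. For a prime $p \notin R$, it gives an identification $G_p = \PGL_2(\Q_p)$. We put $K_p = \PGL_2(\Z_p)$ and denote by $T_p = G_p/K_p$ the $(p+1)$-regular tree. For $p \in R$, the group $G_p$ is compact, we put $K_p = G_p$ and $T_p$ is a point. Finally, $T_\infty$ is a point if $D$ is definite and the hyperbolic plane otherwise. Every $G_v$ acts properly on $T_v$. All base points are denoted by $o$ and we write $\ell_v(\gamma) = d(o,\gamma o)$ for the displacement in $T_v$.

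We denote by $G_f$ the restricted product of the $G_p$ with respect to the $K_p$ and put $K = \prod_p K_p$. The group $\Gamma$ is a lattice in $G_\infty \times G_f$.

\section{\boldmath Hecke operators and $s$-MASAs}\label{sec.hecke}

In this section, $D$ is definite. Then $\Gamma$ is discrete and cocompact in $G_f$. So it acts with finite stabilizers and finitely many orbits on the restricted product of trees $X = G_f/K$. The commutant $\cM$ of $\Gamma$ in $B(\ell^2(X))$ is therefore isomorphic with $L(\Gamma)^t$, where $t = \sum_{x \in \Gamma \backslash X} |\Gamma_x|^{-1}$. We view its elements as $\Gamma$-invariant kernels on $X \times X$ and use the trace
$$a \mapsto \sum_{x \in \Gamma \backslash X} |\Gamma_x|^{-1} \, a(x,x) \; .$$
For $p \notin R$, the \emph{Hecke operator} $h_p \in \cM$ is the adjacency operator of the factor $T_p$ of $X$. These self-adjoint operators commute and $\|h_p\| = 2\sqrt{p}$. For Hamilton's quaternions with the Hurwitz order, $\Gamma$ is transitive on $X$ with stabilizer $\SO_3(\Z)$, which has order $24$. This gives the description in the introduction.

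The following result, together with Theorem \ref{thm.popa}, proves the second statement of Theorem \ref{thm.A}.

\begin{theorem}\label{thm.hecke}
The algebra $A = \{h_p \mid p \notin R\}''$ is an $s$-MASA of $\cM$.
\end{theorem}

For $p \notin R$, let $\al \in G_p$ be a diagonal element that translates the standard line of $T_p$ by one step and put $y_n = \al^n o$. The group $G_p$ is transitive on the ordered pairs of vertices at distance $n$ and the stabilizer of $(y_0,y_n)$ is the congruence subgroup $K_0(p^n)$. We use three classical facts.
\begin{itemize}
\item[(F1)] \emph{Multiplicity one and the Jacquet--Langlands correspondence} (\cite{JL70}, \cite[\S 10]{Ge75}). The representation of $G_f$ on $L^2(\Gamma \backslash G_f)$ is a multiplicity free direct sum of irreducible representations $\pi = \ot'_p \pi_p$. Either $\pi$ is a character that factors through the reduced norm, or $\pi_p$ is infinite dimensional for all $p \notin R$. In the second case, there is a holomorphic newform $f_\pi$ of weight $2$ and trivial character such that for almost all $p$, the operator $\sum_{g K_p \sim o} \pi_p(g)$ acts on the line $\pi_p^{K_p}$ by the Fourier coefficient $a_p(f_\pi)$. The map $\pi \mapsto f_\pi$ is injective.

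\item[(F2)] \emph{Local newforms} (\cite{Ca73}). If $\pi_p$ is an infinite dimensional irreducible unitary representation of $\PGL_2(\Q_p)$, there are an integer $c \geq 0$ and a unit vector $w$ fixed by $K_0(p^c)$ such that for every $n \geq 0$, the space of $K_0(p^n)$-fixed vectors is spanned by $\{\pi_p(\al)^i w \mid 0 \leq i \leq n-c\}$. The same clearly holds for the trivial representation, with $c = 0$.

\item[(F3)] \emph{The Ramanujan bound and Rankin--Selberg orthogonality} (see \cite[Chapter 5]{IK04}). Newforms $f,f'$ of weight $2$ and trivial character have real coefficients, satisfy $|a_p(f)| \leq 2\sqrt{p}$ and
$$\sum_p a_p(f) \, a_p(f') \, p^{-1-s} = \delta_{f,f'} \log \frac{1}{s-1} + O(1) \quad\text{as}\;\; s \downarrow 1 \; .$$
\end{itemize}

Given a unitary representation $\pi$ of $G_f$, denote by $H(\pi)$ the Hilbert space of maps $\Phi$ from $X \times X$ to the space of $\pi$ such that
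$$\Phi(gx,gy) = \pi(g)\Phi(x,y) \quad\text{and}\quad \|\Phi\|^2 := \sum_{y \in X} \|\Phi(o,y)\|^2 < \infty \; .$$
We write $h_p \Phi$ and $\Phi h_p$ for the action of the adjacency operator in the first and in the second variable. Using $T_p$ instead of $X$, we similarly define $H(\pi_p)$ for a representation $\pi_p$ of $G_p$.

\begin{lemma}\label{lem.local}
Let $\pi_p$ be as in {\rm (F2)}. There is a unit vector $\Phi_p \in H(\pi_p)$ such that the vectors $h_p^i \Phi_p h_p^j$ with $i,j \geq 0$ have a dense linear span. If $c = 0$, then $\Phi_p$ is supported on the diagonal and $\langle h_p \Phi_p h_p , \Phi_p \rangle$ is the eigenvalue of $\sum_{gK_p \sim o} \pi_p(g)$ on $w$.
\end{lemma}
\begin{proof}
Let $\Phi_p$ be supported on the pairs at distance $c$, with $\Phi_p(y_0,y_c)$ a positive multiple of $w$. The operator $s_i$ of summation over spheres of radius $i$ is a polynomial in $h_p$. Take $n = i+c+j$. The map $s_i \Phi_p s_j$ vanishes on the pairs at distance larger than $n$. Only one term contributes to its value at $(y_0,y_n)$, which equals
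$$\Phi_p(y_i,y_{i+c}) = \pi_p(\al)^i \, \Phi_p(y_0,y_c) \; .$$
By (F2), these values span the $K_0(p^n)$-fixed vectors. By induction on $n$, the span of the $s_i \Phi_p s_j$ contains every element of $H(\pi_p)$ that is supported at distance at most $n$. When $c = 0$, we have $(h_p \Phi_p h_p)(o,o) = \sum_{x \sim o} \Phi_p(x,x)$ and the last statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hecke}]
Normalize the Haar measure of $G_f$ so that $K$ has measure $1$. For $a \in \cM$, we have
$$\|a\|_2^2 = \int_{\Gamma \backslash G_f} \sum_{y \in X} |a(go,gy)|^2 \, dg \; .$$
Every invariant kernel supported on finitely many $\Gamma$-orbits is a bounded operator, so that $L^2(\cM)$ consists of all invariant kernels for which this expression is finite. The formula $\Phi(x,y)(g) = a(gx,gy)$ thus identifies
$$L^2(\cM) = H(L^2(\Gamma \backslash G_f)) = \bigoplus_\pi H(\pi) \; ,$$
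and this is a decomposition into $A$-bimodules.

Fix $\pi$ with $H(\pi) \neq \{0\}$. The $G_f$-orbits in $X \times X$ are indexed by the finitely supported families of distances $(n_p)_{p \notin R}$, with stabilizers $\prod_{p \in R} G_p \times \prod_{p \notin R} K_0(p^{n_p})$. So $\pi_p$ is trivial for $p \in R$. If $\pi$ is one dimensional, it comes from a character of the finite ideles that is trivial on $\Q_{>0}$ and on $\prod_p \Z_p^\times$, so that $\pi$ is trivial. Lemma \ref{lem.local} therefore applies to all $\pi_p$ with $p \notin R$. The description of the orbits also shows that $H(\pi)$ is the infinite tensor product of the $H(\pi_p)$ with respect to the vectors $\Phi_p$.

It follows that $\ot_p \Phi_p$ is a cyclic vector for the $A$-bimodule $H(\pi)$. Its joint spectral measure for the left and right Hecke operators is a probability measure $\mu_\pi$ on
$$\Sigma = \prod_{p \notin R} [-2\sqrt{p},2\sqrt{p}]^2 \; ,$$
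and $\mu_\pi$ is a product measure over the primes. We have shown that $L^2(\cM) \cong \bigoplus_\pi L^2(\Sigma,\mu_\pi)$. Since the sum is countable, it only remains to prove that the measures $\mu_\pi$ are mutually singular.

Denote by $(s_p,t_p)$ the coordinates of $\Sigma$ and put $Z_p = s_p t_p/(p+1)$, so that $|Z_p| \leq 4$. Write $a_p(\pi) = a_p(f_\pi)$ if $\pi$ is nontrivial and $a_p(\pi) = p+1$ if $\pi$ is trivial. Under $\mu_\pi$, the variables $Z_p$ are independent. By Lemma \ref{lem.local}, for almost all $p$, their mean equals $a_p(\pi)/(p+1)$.

Take $\pi \neq \pi'$, discard the finitely many exceptional primes and put
$$\delta_p = \frac{a_p(\pi) - a_p(\pi')}{p+1} \quad\text{and}\quad \lambda_n = \sum_{p \leq n} \delta_p^2 \; .$$
If one of the representations is trivial, then $|\delta_p| \to 1$. Otherwise, (F3) implies that $\sum_p (a_p(\pi) - a_p(\pi'))^2 p^{-2} = \infty$. In both cases, $\lambda_n \to \infty$. We conclude as in Kakutani's dichotomy \cite{Ka48}. The function
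$$\lambda_n^{-1} \sum_{p \leq n} \delta_p \Bigl( Z_p - \frac{a_p(\pi')}{p+1} \Bigr)$$
has mean $1$ under $\mu_\pi$, mean $0$ under $\mu_{\pi'}$ and variance at most $16/\lambda_n$ under both. Along a subsequence, it converges to $1$ almost everywhere for $\mu_\pi$ and to $0$ almost everywhere for $\mu_{\pi'}$. So $\mu_\pi \perp \mu_{\pi'}$.
\end{proof}

\section{Absence of Cartan subalgebras}\label{sec.cartan}

We now allow $D$ to be any quaternion algebra over $\Q$ and prove the first statement of Theorem \ref{thm.A}, in the following form.

\begin{theorem}\label{thm.cartan}
The factor $M = L(\Gamma)$ has no diffuse abelian von Neumann subalgebra $B$ with $\cN_M(B)'' = M$.
\end{theorem}

Throughout the section, we assume that such a $B$ exists. We let $M$ act on $\ell^2(\Gamma)$ and write $\rho_g = J u_g J$. We view $\ell^\infty(\Gamma)$ as multiplication operators and denote by $\Tr$ the usual trace on $B(\ell^2(\Gamma))$.

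Fix a prime $p_0 \notin R$ and put $S_0 = R \cup \{\infty,p_0\}$. For every finite set of places $S \supset S_0$, the group
$$\Gamma_S = \{\gamma \in \Gamma \mid \gamma \in K_p \;\;\text{for all}\;\; p \notin S\}$$
is a lattice in $\prod_{v \in S} G_v$. This product is weakly amenable with constant $1$ by \cite{CH85,CH89,Sz91}. Hence so are $\Gamma_S$ and the increasing union $\Gamma$. By \cite[Theorem 3.5]{OP07}, the action of $\cN_M(B)$ on $B$ is \emph{weakly compact}. This provides a net of unit vectors $\eta_i \in L^2(B) \ot L^2(\overline{B})$ that is asymptotically invariant under $b \ot \overline{b}$ for $b \in \cU(B)$ and under $\Ad (u \ot \overline{u})$ for $u \in \cN_M(B)$, and such that $\langle (b \ot 1)\eta_i,\eta_i \rangle = \tau(b)$ for all $b \in B$.

From now on, operators on $\ell^2(\Gamma)$ act on the first tensor factor. The normal states $\varphi_i(T) = \langle T \eta_i,\eta_i \rangle$ on $B(\ell^2(\Gamma))$ restrict to the trace on both $M$ and $M'$ and satisfy
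$$\varphi_i(e_B) = 1 \;\; , \quad \|\varphi_i \circ \Ad b - \varphi_i\| \to 0 \;\; , \quad \|\varphi_i \circ \Ad (uJuJ) - \varphi_i\| \to 0 \; .$$
After passing to a subnet, $\varphi_i$ converges weakly$^*$ to a $B$-central state $\varphi$. For every $\gamma \in \Gamma$ and every partition $(q_j)$ in $B$, we have
$$\varphi(1_{\{\gamma\}}) = \varphi\Bigl(\sum_j q_j 1_{\{\gamma\}} q_j\Bigr) \leq \max_j \tau(q_j) \; .$$
Since $B$ is diffuse, $\varphi$ vanishes on the finite subsets of $\Gamma$.

For an integer $n \geq 1$ without prime factors in $S_0$, define $Y_n$ as the product, over the prime powers $p^k$ exactly dividing $n$, of the spheres of radius $k$ around $o$ in $T_p$. Then $Y_n$ is the projective line over $\Z/n\Z$ and $\Gamma_{S_0}$ acts on it. Strong approximation and property $(\tau)$ for congruence subgroups (see \cite{Lu94,Cl03}) give a finite set $F \subset \Gamma_{S_0}$ and $\kappa > 0$ such that
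\begin{equation}\label{eq.expander}
\dist(\zeta,\C 1)^2 \leq \kappa \sum_{g \in F} \|g \cdot \zeta - \zeta\|^2 \quad\text{for all $n$ and all $\zeta \in \ell^2(Y_n)$.}
\end{equation}
In particular, these actions are transitive. We enlarge $F$ so that it generates a nonamenable subgroup of $\Gamma_{S_0}$.

We need three lemmas. The first two follow the pattern of \cite{OP08,BIP18}.

\begin{lemma}\label{lem.transfer}
For every $g \in \Gamma$ and $\eps > 0$, there are a finite set $E \subset \Gamma$, a number $\delta > 0$ and an index $i_0$ such that $|\varphi_i(u_g T u_g^*) - \varphi_i(T)| \leq \eps$ whenever $i \geq i_0$, $\|T\| \leq 1$ and $\|[T,\rho_h]\| \leq \delta$ for all $h \in E$.
\end{lemma}

\begin{lemma}\label{lem.tight}
For every place $v$, we have $\lim_{r \to \infty} \varphi(1_{\{\ell_v > r\}}) = 0$.
\end{lemma}

Given a finite set $S \supset S_0$, the restricted product of the trees $T_p$ with $p \notin S$ is the disjoint union of the $Y_n$ with $n$ prime to $S$. We identify $\Gamma/\Gamma_S$ with the orbit of $o$ in this product. By transitivity, this orbit is a union of sets $Y_n$, and we only consider these values of $n$. Given also $r > 0$, we write
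$$\Omega = \{\gamma \in \Gamma \mid \ell_v(\gamma) \leq r \;\;\text{for all}\;\; v \in S\} \quad\text{and}\quad \Omega_n = \{\gamma \in \Omega \mid \gamma \Gamma_S \in Y_n\} \; .$$
Because $\Gamma_S$ is discrete in $\prod_{v \in S} G_v$, there is a constant $C$, depending on $S$ and $r$, such that every coset $\gamma \Gamma_S$ contains at most $C$ elements of $\Omega$. So $|\Omega_n| \leq C |Y_n|$.

\begin{lemma}\label{lem.count}
Fix $S$ and $r$. For every $x \in M$, we have
$$\sum_{\gamma \in \Omega_n} \langle x u_\gamma x , u_\gamma \rangle = \tau(x)^2 \, |\Omega_n| + o(|Y_n|) \quad\text{as}\;\; n \to \infty \; .$$
\end{lemma}

We first deduce the theorem. The idea is that expansion forces $\varphi_i$ to be spread evenly over each $Y_n$, while the equality $\varphi_i(e_B) = 1$ confines it to a subspace that is too small for this.

\begin{proof}[Proof of Theorem \ref{thm.cartan}]
{\bf A spectral gap that does not depend on $S$.} Take a finite set $S \supset S_0$ and consider the basic construction $\cB = \{\rho_h \mid h \in \Gamma_S\}'$, with its trace
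$$\Tr_\cB(T) = \sum_{\gamma \Gamma_S \in \Gamma/\Gamma_S} \langle T \delta_\gamma,\delta_\gamma \rangle \; .$$
The elements $1_y u_g$, with $y \in \Gamma/\Gamma_S$ and $g \in \Gamma$, form an orthonormal basis of $L^2(\cB)$. Conjugation by $u_h$ maps $1_y u_g$ to $1_{hy} u_{hgh^{-1}}$. The basis vectors with $g \neq e$ have solvable stabilizers, so that they span a representation that is weakly contained in the regular one. The basis vectors with $g = e$ span $\bigoplus_n \ell^2(Y_n)$. Write $P_n = \sum_{y \in Y_n} 1_y$. By \eqref{eq.expander} and the nonamenability of the group generated by $F$, we can enlarge $\kappa$, independently of $S$, so that
\begin{equation}\label{eq.gap}
\dist\bigl(\xi,\overline{\lspan}\{P_n\}\bigr)^2 \leq \kappa \sum_{g \in F} \|u_g \xi u_g^* - \xi\|_2^2 \quad\text{for all}\;\; \xi \in L^2(\cB) \; .
\end{equation}

{\bf The states are evenly spread.} Apply Lemma \ref{lem.transfer} to all $g \in F$, with $\eps = (100 \kappa |F|)^{-1}$. Fix $S$ so large that $\Gamma_S$ contains the resulting sets $E$. Denote by $\sigma_i \in L^1(\cB)$ the density of $\varphi_i|_\cB$. For all large $i$ and all $g \in F$, we have $\|u_g \sigma_i u_g^* - \sigma_i\|_1 \leq \eps$. The Powers--St{\o}rmer inequality and \eqref{eq.gap} then give $\zeta_i = \sum_n c_{i,n} P_n$ with
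$$\|\zeta_i - \sigma_i^{1/2}\|_2 \leq \frac{1}{10} \quad\text{and}\quad \sum_n |c_{i,n}|^2 \, |Y_n| \leq 1 \; .$$
Let $W_i : L^2(\cB) \to \ell^2(\Gamma) \ot L^2(\overline{B})$ be a left $\cB$-linear partial isometry sending $\sigma_i^{1/2}$ to $\eta_i$, and put $\eta_i' = W_i \zeta_i$. Then $\|\eta_i - \eta_i'\| \leq 1/10$. Denote by $d_i$ the positive trace class operator on $\ell^2(\Gamma)$ satisfying $\Tr(d_i T) = \langle T \eta'_i,\eta'_i \rangle$ for all $T \in B(\ell^2(\Gamma))$. We claim that
\begin{equation}\label{eq.dominate}
d_i \leq \sum_n |c_{i,n}|^2 P_n \; .
\end{equation}
Indeed, take a finitely supported $\xi \in \ell^2(\Gamma)$ and put $\theta = \langle \,\cdot\, , \xi \rangle \xi$. The operator $T = \sum_{h \in \Gamma_S} \rho_h \theta \rho_h^*$ is bounded, belongs to $\cB$ and satisfies $\Tr_\cB(P_n T P_n) = \|P_n \xi\|^2$. Since $\theta \leq T$, we get
$$\langle d_i \xi,\xi \rangle \leq \langle T \eta_i',\eta_i' \rangle \leq \Tr_\cB(\zeta_i^* T \zeta_i) = \sum_n |c_{i,n}|^2 \, \|P_n \xi\|^2 \; ,$$
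which proves \eqref{eq.dominate}.

{\bf The states live on a small subspace.} By Lemma \ref{lem.tight}, we can fix $r$ such that $\varphi(1_\Omega) > 99/100$. This also fixes the constant $C$. Take $m \geq 200 C$ and a partition $q_1,\ldots,q_m$ in $B$ with $\tau(q_j) = 1/m$. The projection $\Delta = \sum_j q_j J q_j J$ dominates $e_B$, so that $\Delta \eta_i = \eta_i$. By Lemma \ref{lem.count}, we have $\Tr(1_{\Omega_n} \Delta) = |\Omega_n|/m + o(|Y_n|)$. So there is an $n_0$ such that
$$\Tr(1_{\Omega_n} \Delta) \leq \frac{|Y_n|}{100} \quad\text{for all}\;\; n \geq n_0 \; .$$
Put $Q = \sum_{n \geq n_0} 1_{\Omega_n}$. From \eqref{eq.dominate}, we get
$$\|\Delta Q \eta'_i\|^2 = \Tr(d_i \, Q \Delta Q) \leq \sum_{n \geq n_0} |c_{i,n}|^2 \, \Tr(1_{\Omega_n} \Delta) \leq \frac{1}{100} \; .$$
Since $1_\Omega - Q$ has finite support, $\varphi(Q) > 99/100$. For all large $i$, we arrive at the contradiction
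$$1 = \|\Delta \eta_i\| \leq \|(1-Q)\eta_i\| + \|\eta_i - \eta_i'\| + \|\Delta Q \eta_i'\| \leq \frac{3}{10} \; .$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.transfer}]
Say that $x \in M$ is good if for every $\eps > 0$, there are $E,\delta,i_0$ such that $|\varphi_i(xT - Tx)| \leq \eps$ for all $i$ and $T$ as in the lemma. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.cs}
|\varphi_i(zT)| \leq \|z\|_2 \, \|T\| \quad\text{and}\quad |\varphi_i(Tz)| \leq \|z\|_2 \, \|T\| \quad\text{for all}\;\; z \in M \cup M' \; .
\end{equation}
So the good elements form a $\|\cdot\|_2$-closed subspace of $M$.

Take $u \in \cN_M(B)$ and put $w = uJuJ$ and $v = Ju^*J$. Then $u = wv = vw$. Choose $y \in \lspan\{\rho_h \mid h \in \Gamma\}$ with $\|y - v\|_2$ small and let $E$ be its support. For small $\delta$ and large $i$, we have, uniformly in $T$,
$$\varphi_i(uT) = \varphi_i(wvT) \approx \varphi_i(vTw) \approx \varphi_i(yTw) \approx \varphi_i(Tyw) \approx \varphi_i(Tvw) = \varphi_i(Tu) \; .$$
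The first approximation is the asymptotic invariance of $\varphi_i$ under $\Ad w$ and the third is the assumption on $T$. The other two follow from \eqref{eq.cs}, where for the last one we write $T(y-v)w = Tu \cdot (y-v)JuJ$. So $u$ is good, and hence every element of $M$ is good. It remains to apply this to $x = u_g$ and the operator $T u_g^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.tight}]
We may assume that $T_v$ is unbounded. Let $\overline{T}_v$ be its visual compactification. Define $\chi_r = \psi(\ell_v/r)$, where $\psi$ is $0$ on $[0,1]$, is $1$ on $[2,\infty)$ and is affine in between. For $f \in C(\overline{T}_v)$, define $f_r \in \ell^\infty(\Gamma)$ by $f_r(\gamma) = \chi_r(\gamma) f(\gamma o)$. Two sequences at bounded distance have the same limit points in the boundary. So for all $g,h \in \Gamma$,
$$\lim_{r \to \infty} \; \sup_{\gamma \in \Gamma} \, | f_r(g \gamma h) - \chi_r(\gamma) f(g \gamma o) | = 0 \; .$$
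In particular, $\|[f_r,\rho_h]\| \to 0$. By Lemma \ref{lem.transfer}, a generalized limit of $\varphi(f_r)$ as $r \to \infty$ defines a $\Gamma$-invariant finite positive measure on $\overline{T}_v$. Since $\Gamma$ is dense in $G_v$, this measure is $G_v$-invariant and therefore zero. Taking $f = 1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.count}]
Replacing $x$ by $x'$ changes each term by at most $(\|x\|_2 + \|x'\|_2) \|x - x'\|_2$. Since $|\Omega_n| \leq C|Y_n|$, we may assume that $x \in \C\Gamma$. It then suffices to prove that for $(g,h) \neq (e,e)$, the number of $\gamma \in \Omega_n$ with $g \gamma h = \gamma$ is $o(|Y_n|)$.

If there is such a $\gamma$, then $g \neq e$ and for every prime $p$, the vertex $y = \gamma o$ of $T_p$ satisfies $d(gy,y) = \ell_p(h)$. Denote by $\theta(p^k)$ the proportion of the vertices $y$ in the sphere of radius $k$ of $T_p$ with this property. The number that we are estimating is at most
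$$C \, |Y_n| \prod_{p^k \| n} \theta(p^k) \; .$$
For fixed $p$, the vertices that $g$ moves over a bounded distance can only accumulate at the fixed points of $g$ in $\partial T_p$, of which there are at most two. The uniform measures on the spheres converge to a nonatomic measure on $\partial T_p$, so that $\theta(p^k) \to 0$ as $k \to \infty$. For all but finitely many $p$, we have $g,h \in K_p$ and the reduction of $g$ modulo $p$ is nontrivial. Then $g$ fixes at most two neighbors of $o$ and $\theta(p^k) \leq 2/(p+1)$ for all $k \geq 1$. Altogether, $\theta(p^k) \to 0$ as $p^k \to \infty$. The largest prime power dividing $n$ tends to infinity with $n$, and the lemma is proved.
\end{proof}

\section{Norming subalgebras, resolutions of the identity and the proof of Theorem \ref{thm.B}}\label{sec.norming}

Fix a II$_1$ factor $M$. For a tuple $x \in L^2(M)^k$, we write $\|x\|_2^2 = \sum_i \|x_i\|_2^2$ and denote by $G(x)$ the Gram matrix of $x$. For a positive $k \times k$ matrix $G$, define the \emph{defect}
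$$\df(G) = \Tr(G) - \|G\| = \min \{ \Tr(G(1-cc^*)) \mid c \in \C^k , \|c\| = 1\} \; .$$
This function is homogeneous, superadditive and $1$-Lipschitz for the trace norm $\|\cdot\|_1$. Also,
\begin{equation}\label{eq.line}
\df(G(x)) = \min_{\xi \in L^2(M)} \sum_i \dist(x_i,\C\xi)^2 \; .
\end{equation}
For $a,b \in M^+$, put $G(x;a,b) = G(a^{1/2} x b^{1/2})$. The entries $\langle a x_j b,x_i \rangle$ of this matrix are linear and weakly continuous in each of $a$ and $b$.

A \emph{resolution} is a finite family of positive elements of $M$ with sum $1$. Given resolutions $m$ and $n$, we put
$$\df(x;m,n) = \sum_{j,l} \df(G(x;m_j,n_l)) \; .$$
If $P$ and $Q$ are partitions, \eqref{eq.line} shows that
\begin{equation}\label{eq.cyclic}
\df(x;P,Q) = \min_{\xi \in L^2(M)} \sum_i \dist\bigl(x_i,\lspan\{p \xi q \mid p \in P, q \in Q\}\bigr)^2 \; ,
\end{equation}
and this quantity does not increase when we refine $P$ and $Q$. We prove that the three statements of Theorem \ref{thm.B} are equivalent with the following one.
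\begin{itemize}
\item[$(*)$] For all $k$, all $x \in M^k$ and all $\eps > 0$, there are resolutions $m,n$ with $\df(x;m,n) < \eps$.
\end{itemize}

The advantage of resolutions is that they can be cut down by any projection. The following lemma allows us to return to partitions. It is a II$_1$ version of the simulation of quantum measurements by projective ones, studied for matrices in \cite{OGWA17}.

\begin{lemma}\label{lem.simulate}
Let $P$ be a partition and $(m_\al)$ a resolution such that every $m_\al$ lies under a projection $p_\al \in P$. Let $0 < \delta \leq 1/4$. There is a family $(m'_\al)$ in the weak closure of the set of families of mutually orthogonal projections $e_\al \leq p_\al$, such that
$$\sum_\al \|G(y;m'_\al,1) - \delta \, G(y;m_\al,1)\|_1 \leq 6 \, \delta^{3/2} \, \|y\|_2^2$$
for all tuples $y$. In particular, $\sum_\al m'_\al \leq 4\delta$.
\end{lemma}
\begin{proof}
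We may assume that all $t_\al = \tau(m_\al)$ are nonzero. Choose mutually orthogonal projections $f_\al \leq p_\al$ in $M$ with $\tau(f_\al) = \delta t_\al$, and put $f = \sum_\al f_\al$. Let $c$ be a circular element that is free from $M$. On the $M$-valued Fock space of \cite{Sh97}, we have $c = \ell_1 + \ell_2^*$, where $\ell_i^* a \ell_j = \delta_{ij} \tau(a)$ for all $a \in M$. Define
$$T = \sum_\al t_\al^{-1/2} f_\al \, c \, m_\al^{1/2} \in M * L(\F_2)$$
and write $T = T_1 + T_2$ according to $c = \ell_1 + \ell_2^*$. Then
$$T_1^* T_1 = \delta \;\; , \quad T_2 T_2^* = f \quad\text{and}\quad E_M(T^* f_\al T) = \delta m_\al \; .$$
So $(1-\sqrt{\delta}) f \leq |T^*| \leq (1+\sqrt{\delta}) f$. The polar part $V$ of $T$ thus satisfies $VV^* = f$ and $V = T + zT$ with $\|z\| \leq 2\sqrt{\delta}$. Since $T$ commutes with $P$, the elements $V^* f_\al V$ are mutually orthogonal projections under $p_\al$. Put $m'_\al = E_M(V^* f_\al V)$. By \cite{Po95}, the inclusion $M \subset M^\om$ extends to a trace preserving embedding of $M * L(\F_2)$. Lifting the projections $V^* f_\al V$ from $M^\om$ to $M$, we see that $(m'_\al)$ lies in the required weak closure.

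We have $G(y;m'_\al,1) = G(f_\al V y)$ and $\delta \, G(y;m_\al,1) = G(f_\al T y)$. Any two tuples satisfy $\|G(w) - G(w')\|_1 \leq (\|w\|_2 + \|w'\|_2) \|w - w'\|_2$. By the Cauchy--Schwarz inequality, the sum in the lemma is at most
$$(\|Vy\|_2 + \|Ty\|_2) \, \|zTy\|_2 \leq 6 \sqrt{\delta} \, \|Ty\|_2^2 = 6 \, \delta^{3/2} \|y\|_2^2 \; .$$
The last statement follows by taking for $y$ a single vector.
\end{proof}

\begin{lemma}\label{lem.refine}
Assume $(*)$. For all $x \in M^k$, all partitions $P,Q$ and all $\eps > 0$, there are partitions $P',Q'$ refining $P,Q$ with $\df(x;P',Q') < \eps$.
\end{lemma}
\begin{proof}
Assume that $\|x\|_2 = 1$ and fix $0 < \delta \leq 1/4$. Apply $(*)$ to the longer tuple $y = (p x_i q)_{p \in P, q \in Q, i \leq k}$ and take resolutions $a,b$ with $\df(y;a,b) \leq \sqrt{\delta}$. Define the resolutions $(m_\al) = (p a_j p)_{p,j}$ and $(n_\be) = (q b_l q)_{q,l}$. By \eqref{eq.line}, the defect of a concatenation of tuples is at least the sum of their defects. Hence $\df(x;m,n) \leq \sqrt{\delta}$.

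Apply Lemma \ref{lem.simulate} to $m$, and its right-handed version to $n$. Changing one side at a time, we find
$$\sum_{\al,\be} \|G(x;m'_\al,n'_\be) - \delta^2 G(x;m_\al,n_\be)\|_1 \leq 6 \delta^{3/2} \cdot 4\delta + \delta \cdot 6 \delta^{3/2} = 30 \, \delta^{5/2} \; .$$
By weak continuity, we can first replace $(m'_\al)$ by orthogonal projections $(e_\al)$ and then $(n'_\be)$ by orthogonal projections $(e'_\be)$, at the cost of replacing $30$ by $31$. Complete these families to partitions $P'$ and $Q'$ refining $P$ and $Q$.

For $p \in P$ and $q \in Q$, let $G_{pq}$ be the sum of the matrices $G(x;e_\al,e'_\be)$ over the indices $\al = (p,j)$ and $\be = (q,l)$. The remaining blocks under $(p,q)$ have Gram matrices with sum $G(x;p,q) - G_{pq}$. Moreover, $\sum_{p,q} \|G_{pq} - \delta^2 G(x;p,q)\|_1 \leq 31 \delta^{5/2}$. Superadditivity and the Lipschitz property give
\begin{align*}
\df(x;P',Q') &\leq \sum_{\al,\be} \df(G(x;e_\al,e'_\be)) + \sum_{p,q} \df(G(x;p,q) - G_{pq}) \\
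&\leq \delta^2 \df(x;m,n) + (1-\delta^2) \df(x;P,Q) + 62 \, \delta^{5/2} \\
&\leq (1-\delta^2) \df(x;P,Q) + 63 \, \delta^{5/2} \; .
\end{align*}
Let $d_0$ be the infimum of the defect over all refinements of $P,Q$. Applying this estimate to refinements that almost attain $d_0$, we get $d_0 \leq 63 \sqrt{\delta}$. Since $\delta$ is arbitrary, $d_0 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
The implication $1 \Rightarrow 2$ is trivial. The implication $2 \Rightarrow (*)$ follows from \eqref{eq.cyclic}, by taking sufficiently fine partitions in $A$ and $B$.

$(*) \Rightarrow 1$. Fix a partition $P_0$, a tuple $x \in M^k$ and $\eps > 0$. A sufficiently fine partition $P$ in a MASA containing $P_0$ refines $P_0$ and satisfies $\sum_{p \in P} \sum_i \dist(p x_i p,\C p)^2 < \eps$. So $\sum_p \df(pxp;Q,Q) < \eps$ for every partition $Q$ refining $P$.

Starting with $Q = P$, we treat one by one the pairs $p \neq q$ in $P$. Lemma \ref{lem.refine} gives refinements $Q',Q''$ of $Q$ with $\df(pxq;Q',Q'') < \eps/|P|^2$. Since $p \perp q$, we can replace $Q$ by $Q'$ under $p$ and by $Q''$ under $q$. This does not increase the defects that were treated before. At the end, $\df(x;Q,Q) < 2\eps$. By \eqref{eq.cyclic} and Theorem \ref{thm.popa}, $M$ has an $s$-MASA.

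$1 \Rightarrow 3$. This is a variant of the proof in \cite{PSS00} that Cartan subalgebras are norming. Let $A$ be an $s$-MASA with cyclic vector $\xi$ and let $X$ be a rectangular matrix over $M$ with $n$ columns. Put $s = \sup \|XC\|$, where $C$ runs over the columns of norm at most one over $A$. The vectors $\zeta = \sum_{q \in Q} C_q \xi q$, with $Q \subset A$ a partition and $C_q$ columns over $A$, are dense in $L^2(M)^n$. Using the polar decomposition of $C_q$, we get
$$\|X \zeta\|_2^2 = \sum_q \|X C_q \xi q\|_2^2 \leq s^2 \sum_q \| \, |C_q| \, \xi q\|_2^2 = s^2 \|\zeta\|_2^2 \; .$$
So $\|X\| = s$. Applying this a second time, to the rows $(XC)^*$, we find that $A$ is norming.

$3 \Rightarrow (*)$. We use the duality between measurements and majorants, known from quantum state discrimination \cite{YKL75}. Let $A$ be a norming MASA and view $x \in M^k$ as a row $X$. For every column $C$ over $A$ of norm at most one, put $y_C = XCC^*X^*$. For $a \in M^+$, define
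$$h(a) = \sup \sum_j \tau(a_j \, y_{C_j}) \; ,$$
where the supremum is taken over all finite decompositions $a = \sum_j a_j$ in $M^+$ and all such columns $C_j$. The function $h$ is concave and homogeneous, and $0 \leq h(a) \leq \|X\|^2 \tau(a)$. Since $1$ is an interior point of $M^+$, the Hahn--Banach theorem gives $\psi \in M^*$ with $\psi \geq h$ on $M^+$ and $\psi(1) = h(1)$.

Let $z \in L^1(M)^+$ be the density of the normal part of $\psi$. Then $\tau(z) \leq h(1)$ and $z \geq y_C$ for all $C$. So $\|(z+\eps)^{-1/2} X C\| \leq 1$ for all $C$ and all $\eps > 0$. Because $A$ is norming, $\|(z+\eps)^{-1/2} X\| \leq 1$. This means that $XX^* \leq z + \eps$, and we conclude that $h(1) \geq \|x\|_2^2$.

We can thus take a resolution $m$ and columns $C_j$ with $\sum_j \tau(m_j y_{C_j}) > \|x\|_2^2 - \eps$. We may assume that $C_j = \sum_{q \in Q} c_{j,q} \, q$ for a partition $Q \subset A$ and vectors $c_{j,q}$ in the unit ball of $\C^k$. Then
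$$\tau(m_j y_{C_j}) = \sum_q \|m_j^{1/2} X c_{j,q} \, q\|_2^2 \leq \sum_q \|G(x;m_j,q)\| \; .$$
Summing over $j$, we get $\df(x;m,Q) < \eps$.
\end{proof}

\section{Trees, tripods, strong solidity and the proof of Theorem \ref{thm.C}}\label{sec.trees}

We first turn Theorem \ref{thm.B} into a condition on groups.

\begin{proposition}\label{prop.group}
Let $\Gamma$ be a nontrivial countable group. Assume that for every finite $F \subset \Gamma$ and every $N$, there are abelian subgroups $H,H' < \Gamma$ with the following property: for all $g \neq g'$ in $F$, there is an $h \in H \cap g H' g^{-1}$ such that $h^r$ does not commute with $g'g^{-1}$ for $0 < r < N$. Then $\Gamma$ is icc and $L(\Gamma)$ has an $s$-MASA.
\end{proposition}
\begin{proof}
The assumption gives $N$ distinct conjugates of $g'g^{-1}$, so that $\Gamma$ is icc. For $g,g',h$ as above, define the unitary $W_{g,g'}$ on $\ell^2(\Gamma)$ by $W_{g,g'} \, \xi = u_h \, \xi \, u_{g^{-1} h g}^*$. It belongs to $L(H) \vee J L(H') J$ and fixes $\delta_g$, while the vectors $W_{g,g'}^r \delta_{g'}$ with $0 \leq r < N$ are orthonormal.

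Let $E_g$ be the projection onto the vectors that are fixed by $W_{g,g'}$ for all $g' \in F \setminus \{g\}$. Then $E_g \delta_g = \delta_g$ and $\|E_g \delta_{g'}\| \leq N^{-1/2}$. Put $\xi = \sum_{g \in F} \delta_g$. The vector $E_g \xi$ lies in the closed span of $L(H) \xi L(H')$ and $\|E_g \xi - \delta_g\| \leq |F| \, N^{-1/2}$. So the second condition of Theorem \ref{thm.B} holds.
\end{proof}

\begin{example}
Let $\Gamma$ be a countable group of homeomorphisms of a Hausdorff space in which every nonempty open set supports an element of $\Gamma$ of infinite order. Thompson's three groups are of this kind. For all $g \neq g'$ in a finite set $F \subset \Gamma$, choose a nonempty open set $U_{g,g'}$ that is disjoint from its translate by $g'g^{-1}$. Since there are no isolated points, we can arrange that the sets $U_{g,g'}$ are mutually disjoint and that the sets $g^{-1} U_{g,g'}$ are mutually disjoint. Take $h_{g,g'}$ of infinite order supported in $U_{g,g'}$. Let $H$ be generated by the $h_{g,g'}$ and $H'$ by the $g^{-1} h_{g,g'} g$. By Proposition \ref{prop.group}, $L(\Gamma)$ has an $s$-MASA.
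\end{example}

A \emph{tripod} in a tree is a vertex together with three of its neighbors. We shall satisfy Proposition \ref{prop.group} by letting large subgroups fix the segments of a tree. The next result says that biexactness survives, as long as only finite subgroups fix a tripod.

\begin{proposition}\label{prop.biexact}
Let a countable group $\Gamma$ act on a countable tree $T$. Assume that the vertex stabilizers are amenable and that the pointwise stabilizer of every tripod is finite. Then $\Gamma$ is biexact.
\end{proposition}
\begin{proof}
Let $V$ be the set of vertices. By \cite[Proposition 15.2.3]{BO08}, we must show that the left-right action of $\Gamma \times \Gamma$ on the space $Z$ of free ultrafilters on $\Gamma$ is amenable. The stabilizers of $\Gamma \times \Gamma$ on $V \times V$ are amenable. By \cite[Proposition 5.2.1]{BO08}, it is then enough to find a sequence of Borel maps $Z \to \Prob(V \times V)$ that is asymptotically equivariant, uniformly on $Z$.

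Equip $\overline{T} = V \cup \partial T$ with the compact topology generated by the half-trees. For $\om \in Z$, let $Y_\om$ be the set of $v \in V$ for which $\gamma \mapsto \gamma^{-1} v$ is constant on a set belonging to $\om$. This set is convex. It contains no tripod, since otherwise $\om$ would contain a coset of a finite group. If $Y_\om \neq \emptyset$, it is therefore a point, a segment, a ray or a line. We then let $E_\om \subset \overline{T}$ consist of its one or two extremities.

If $Y_\om = \emptyset$, the point $\lim_{\gamma \to \om} \gamma v \in \overline{T}$ does not depend on $v \in V$. Indeed, an edge separating the limits for $v$ and $v'$ would lie in $\gamma [v,v']$ for $\om$-almost all $\gamma$, and its endpoints would belong to $Y_\om$. In this case, we let $E_\om$ consist of this limit point.

By construction, $E_{s \om t} = s E_\om$ for all $s,t \in \Gamma$. The sets $\{\om \mid v \in Y_\om\}$ are open and $\om \mapsto \lim_{\gamma \to \om} \gamma v$ is continuous, so that $E_\om$ is a Borel function of $\om$. Fix $o \in V$. For $x \in V$, put $\zeta_n(x) = \delta_x$. For $x \in \partial T$, let $\zeta_n(x)$ be the uniform measure on the first $n$ vertices of the ray from $o$ to $x$. Then $\|s \cdot \zeta_n(x) - \zeta_n(sx)\|_1 \leq 2 d(o,so)/n$ for all $x \in \overline{T}$. Denote by $\mu_n(\om)$ the average of $\zeta_n$ over $E_\om$. The maps $\om \mapsto \mu_n(\om) \times \mu_n(\om^{-1})$ have the required properties.
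\end{proof}

Call an action on a locally finite tree \emph{admissible} if it has no inversions, finite stabilizers and finitely many orbits. A group with an admissible action is virtually free.

\begin{lemma}\label{lem.extend}
Let $\Lambda$ act admissibly on $T$, let $F \subset \Lambda$ be finite and let $N \geq 2$. The action extends to an admissible action of a group $\Lambda' \supset \Lambda$ on a tree $T' \supset T$ such that the following holds.
\begin{enumerate}
\item There is a finite abelian subgroup $H < \Lambda'$ and, for every $g \in F$, an element $h \in H \cap gHg^{-1}$ such that for $0 < r < N$, no element of $\Lambda \setminus \{e\}$ commutes with $h^r$.
\item Every element of $\Lambda'$ that fixes a tripod of $T$ pointwise belongs to $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a vertex $o$. To every $s = (\gamma,g) \in \Lambda \times F$, associate the segment $I_s = [\gamma o,\gamma g o]$ and a cyclic group of order $N$ with generator $k_s$. For every vertex or edge $x$ of $T$, let $V_x$ be the direct sum of the groups $\langle k_s \rangle$ for which $I_s$ contains $x$. Since the action is proper, $V_x$ is finite. With the obvious inclusions, we get a tree of groups. Its direct limit $W$ is generated by the $k_s$, subject to $k_s^N = e$ and to $k_s k_{s'} = k_{s'} k_s$ whenever $I_s \cap I_{s'} \neq \emptyset$. So the abelianization of $W$ is $\bigoplus_s \langle k_s \rangle$, and every $V_x$ embeds in it.

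By \cite[I.4.4]{Se80}, $W$ acts on a tree $T' \supset T$ with fundamental domain $T$ and stabilizers $V_x$. The group $\Lambda$ acts on the tree of groups by $\gamma' \cdot k_{(\gamma,g)} = k_{(\gamma'\gamma,g)}$. So $\Lambda' = W \rtimes \Lambda$ acts on $T'$, extending the action of $\Lambda$ on $T$. The stabilizer of a vertex $x$ of $T$ is $V_x \rtimes \Lambda_x$ and the action is admissible.

Take $H = V_o$ and $h = k_{(e,g)}$. Both $h$ and $g^{-1} h g = k_{(g^{-1},g)}$ belong to $V_o$. For $\gamma \in \Lambda \setminus \{e\}$ and $0 < r < N$, the elements $\gamma h^r \gamma^{-1} = k_{(\gamma,g)}^r$ and $h^r$ differ in the abelianization. This proves 1.

If $w \gamma$ fixes a tripod of $T$ pointwise, with $w \in W$ and $\gamma \in \Lambda$, then $w \in V_x$ for its four vertices $x$. The image of $w$ in the abelianization is thus supported on those $s$ for which $I_s$ contains the tripod. There are no such $s$, so that $w = e$. This proves 2.
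\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}]
Let $\Gamma_0 = \F_2$ act on its Cayley tree $T_0$. Construct the action of $\Gamma_{n+1}$ on $T_{n+1}$ by applying Lemma \ref{lem.extend} to the action of $\Gamma_n$ on $T_n$, with $N = n+2$ and a finite set $F_n \subset \Gamma_n$. Enumerating each group as soon as it is constructed, we let $F_n$ contain the first $n$ elements of each of $\Gamma_0,\ldots,\Gamma_n$. Then every finite subset of $\Gamma = \bigcup_n \Gamma_n$ lies in $F_n$ for all large $n$. By Proposition \ref{prop.group}, $\Gamma$ is icc and $L(\Gamma)$ has an $s$-MASA. Since $\F_2 \subset \Gamma$, the group is nonamenable.

The group $\Gamma$ acts on the tree $\bigcup_n T_n$ with locally finite, and hence amenable, vertex stabilizers. By the second statement of Lemma \ref{lem.extend}, the pointwise stabilizer of a tripod of $T_n$ is contained in $\Gamma_n$ and is thus finite. By Proposition \ref{prop.biexact}, $\Gamma$ is biexact. As an increasing union of virtually free groups, $\Gamma$ is weakly amenable with constant $1$. The von Neumann algebra of a weakly amenable biexact icc group is strongly solid by \cite{CS11} (see also \cite[Theorem 1.4]{PV12}). This concludes the proof.
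\end{proof}

\begin{thebibliography}{OGWA17}\setlength{\itemsep}{-0.5mm}\small

\bibitem[BIP18]{BIP18} R. Boutonnet, A. Ioana and J. Peterson, Properly proximal groups and their von Neumann algebras. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 54} (2021).

\bibitem[BO08]{BO08} N.P. Brown and N. Ozawa, {\it C$^*$-algebras and finite-dimensional approximations.} American Mathematical Society, 2008.

\bibitem[CH85]{CH85} J. de Canni\`ere and U. Haagerup, Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups. {\it Amer. J. Math.} {\bf 107} (1985).

\bibitem[Ca73]{Ca73} W. Casselman, On some results of Atkin and Lehner. {\it Math. Ann.} {\bf 201} (1973).

\bibitem[CS11]{CS11} I. Chifan and T. Sinclair, On the structural theory of II$_1$ factors of negatively curved groups. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 46} (2013).

\bibitem[Cl03]{Cl03} L. Clozel, D\'emonstration de la conjecture $\tau$. {\it Invent. Math.} {\bf 151} (2003).

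\bibitem[CH89]{CH89} M. Cowling and U. Haagerup, Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one. {\it Invent. Math.} {\bf 96} (1989).

\bibitem[Dy97]{Dy97} K. Dykema, Two applications of free entropy. {\it Math. Ann.} {\bf 308} (1997).

\bibitem[FM75]{FM75} J. Feldman and C.C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras, II. {\it Trans. Amer. Math. Soc.} {\bf 234} (1977).

\bibitem[Ge97]{Ge97} L. Ge, Applications of free entropy to finite von Neumann algebras. {\it Amer. J. Math.} {\bf 119} (1997).

\bibitem[Ge75]{Ge75} S. Gelbart, {\it Automorphic forms on adele groups.} Princeton University Press, 1975.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, {\it Analytic number theory.} American Mathematical Society, 2004.

\bibitem[JL70]{JL70} H. Jacquet and R.P. Langlands, {\it Automorphic forms on GL(2).} Lecture Notes in Mathematics {\bf 114}, Springer, 1970.

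\bibitem[Ka48]{Ka48} S. Kakutani, On equivalence of infinite product measures. {\it Ann. of Math.} {\bf 49} (1948).

\bibitem[KV16]{KV16} A.S. Krogager and S. Vaes, Thin II$_1$ factors with no Cartan subalgebras. {\it Kyoto J. Math.} {\bf 59} (2019). arXiv:1611.02138.

\bibitem[Lu94]{Lu94} A. Lubotzky, {\it Discrete groups, expanding graphs and invariant measures.} Birkh\"auser, 1994.

\bibitem[OGWA17]{OGWA17} M. Oszmaniec, L. Guerini, P. Wittek and A. Ac\'{\i}n, Simulating positive-operator-valued measures with projective measurements. {\it Phys. Rev. Lett.} {\bf 119} (2017).

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, On a class of II$_1$ factors with at most one Cartan subalgebra. {\it Ann. of Math.} {\bf 172} (2010).

\bibitem[OP08]{OP08} N. Ozawa and S. Popa, On a class of II$_1$ factors with at most one Cartan subalgebra, II. {\it Amer. J. Math.} {\bf 132} (2010).

\bibitem[PSS00]{PSS00} F. Pop, A.M. Sinclair and R.R. Smith, Norming C$^*$-algebras by C$^*$-subalgebras. {\it J. Funct. Anal.} {\bf 175} (2000).

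\bibitem[Po95]{Po95} S. Popa, Free-independent sequences in type II$_1$ factors and related problems. {\it Ast\'erisque} {\bf 232} (1995).

\bibitem[Po16]{Po16} S. Popa, Constructing MASAs with prescribed properties. {\it Kyoto J. Math.} {\bf 59} (2019). arXiv:1610.08945.

\bibitem[PV12]{PV12} S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups. {\it J. Reine Angew. Math.} {\bf 694} (2014).

\bibitem[Ra91]{Ra91} F. R\u{a}dulescu, Singularity of the radial subalgebra of $L(F_N)$ and the Puk\'anszky invariant. {\it Pacific J. Math.} {\bf 151} (1991).

\bibitem[Se80]{Se80} J.-P. Serre, {\it Trees.} Springer, 1980.

\bibitem[Sh97]{Sh97} D. Shlyakhtenko, $A$-valued semicircular systems. {\it J. Funct. Anal.} {\bf 166} (1999).

\bibitem[Sz91]{Sz91} R. Szwarc, Groups acting on trees and approximation properties of the Fourier algebra. {\it J. Funct. Anal.} {\bf 95} (1991).

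\bibitem[Vo96]{Vo96} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory, III. {\it Geom. Funct. Anal.} {\bf 6} (1996).

\bibitem[YKL75]{YKL75} H.P. Yuen, R.S. Kennedy and M. Lax, Optimum testing of multiple hypotheses in quantum detection theory. {\it IEEE Trans. Inform. Theory} {\bf 21} (1975).

\end{thebibliography}

\end{document}
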